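# Directed percolation at the recurrence-transience transition of a rotor-router walk with quenched noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotor-router walker on the square lattice can be recurrent or transient, depending on the law of the initial arrows. We determine the transition in two cases. (a) If the arrows independently point right with probability $p$ and left otherwise, the walk is recurrent exactly when $\max(p,1-p)$ is at most the threshold of oriented site percolation, and is ballistic otherwise. Its correlation length equals that of 1+1 dimensional directed percolation. (b) Dandekar's type II background, whose transition was known only from simulations, maps exactly to a 1+1 dimensional directed percolation process and has a single threshold, which lies in $[0.35,1/2]$. We also prove that the scaling proposed for this transition, that of 3D anisotropic directed percolation, cannot hold.

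## Introduction

Transitions between survival and extinction are expected to fall in the directed percolation (DP) universality class when no extra symmetry or conservation law is present [1]. In 1+1 dimensions the exponents of this class are known numerically. The order parameter exponent is $\beta\approx0.2765$, and the longitudinal correlation length exponent is $\nu_\parallel\approx1.7338$ [2]. Membership of the class is usually inferred from simulations.

The rotor-router, or Eulerian, walker was introduced as a model of self-organized criticality [3]. Its motion is deterministic, and whether it keeps returning to its starting point depends on the initial arrows. For independent arrows on regular trees an exact criterion is known [4]. On the square lattice, Bou-Rabee and Peres recently proved that uniform independent arrows give a recurrent walk, which visits of order $t^{2/3}$ sites in $t$ steps [5]. They also proved recurrence for laws close to uniform, and transience under a sufficiently strong bias. These results do not locate the transition or determine its nature.

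Dandekar [6] studied the transition on two randomly perturbed periodic backgrounds. The first (type I) maps to Bernoulli matching, has Tracy-Widom fluctuations, and becomes transient only at the endpoint $p=1$. For the second (type II), simulations gave a transition at $p\approx0.4$. A scaling argument placed it in the class of 3D anisotropic directed percolation (ADP), with $\nu=3/2$. The transient phase was left open.

In this Letter we solve the transition for a family of identically distributed arrows, including the critical point and the transient phase. To our knowledge this is the first such family on $\mathbb Z^2$ with an exactly identified nontrivial threshold. We then prove that the type II transition exists and is unique, and we rule out the ADP scaling. Complete proofs are in the Supplementary Information (SI).

*The rotor-router model:* Every site of $\mathbb Z^2$ carries an arrow pointing E, N, W or S. The walker $X_t$ starts at the origin $o$. At each step it turns the arrow at its site counterclockwise by $90^\circ$ and follows it. Either every site is visited infinitely often (recurrence) or none is (transience).

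For a set $\Lambda\ni o$, let $V(\Lambda)$ be the number of visits to $o$, including time $0$, before the walker leaves $\Lambda$. If it never leaves, all visits are counted. A *circuit* consists of four successive returns to $o$, so $V(\Lambda)\le4$ means that the first circuit is not completed inside $\Lambda$.

The *rank* $r_x(z)\in\{1,2,3,4\}$ of a neighbour $z$ of $x$ is its position in the initial order of exits from $x$. A *path* is a nearest-neighbour sequence $\gamma_0,\gamma_1,\dots$ with $\gamma_{i+1}\ne\gamma_{i-1}$. It is *simple* if it repeats no site. Following [4,5], a path is *live* at an interior site $\gamma_i$ if
$$r_{\gamma_i}(\gamma_{i+1})<r_{\gamma_i}(\gamma_{i-1}).$$
Let $d(\gamma)$ count the interior indices where this fails. A path, or a simple cycle, is live if it fails nowhere.

*Visits as a passage time:* Without an infinite live path the walk is recurrent, but the converse is false in general [5]. In the plane the only possible obstruction is a clockwise live cycle.

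**Proposition 1.** Suppose that there is no clockwise live cycle. Let $\Lambda\ni o$ be a set whose complement has no finite component. Then
$$V(\Lambda)\le\min_\gamma\,[\,r_o(\gamma_1)+4d(\gamma)\,],\tag{1}$$
where $\gamma$ ranges over paths from $o$ to the complement of $\Lambda$. If the walker leaves $\Lambda$, equality holds and a simple path attains the minimum. The walk is transient if and only if there is an unbounded live path, and there is then an infinite simple one.

The lower bound on $V$ is essentially that of [5]. We need the matching upper bound to locate the transition.

*A background with an exactly located transition:* Let each arrow independently be $\rightarrow$ with probability $p$ and $\leftarrow$ otherwise. We call this the type III background. Rotation by $180^\circ$ exchanges $p$ and $1-p$, so we take $p\ge1/2$.

Call the $\rightarrow$ sites *open*. Give the site $(x,y)$ the *level* $y-x$, so that N and W steps go up one level. Let $\theta_L(p)$ be the probability of a path of $L$ upward steps from $o$ with all sites except the last open. This is the survival probability of oriented site percolation. Its threshold is $p_s\approx0.705485$ [2], and its correlation length $\xi(p)$ is defined by $\theta_L=e^{-L/\xi+o(L)}$. Write $V(L)=V(\{y-x<L\})$, and let $V(\infty)$ be the total number of visits to $o$.

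**Theorem 1.** On the type III background with $p\ge1/2$ the following hold, with constants $c,C>0$ independent of $p$ and $L$.

(a) The walk is almost surely recurrent if $p\le p_s$, and almost surely transient if $p>p_s$.

(b) For $1\le L\le\infty$,
$$\theta_L(p)\le\mathbb P(V(L)\le4)\le C\,\theta_L(p).\tag{2}$$

(c) If $p<p_s$, then almost surely
$$\frac{c}{\xi\log(2+\xi)}\le\liminf_{L\to\infty}\frac{V(L)}L\le\limsup_{L\to\infty}\frac{V(L)}L\le\frac C\xi .\tag{3}$$

(d) If $p=p_s$, then almost surely $V(L)=O(\log L)$, and for all large $t$ the first $t$ steps visit at least $ct/\log t$ sites.

(e) If $p>p_s$, then $X_t/t$ converges almost surely to a deterministic vector $v\ne0$ along the right edge of the percolation cone. Moreover $(X_t-vt)/\sqrt t$ converges in law to a centred Gaussian vector.

The walk is therefore recurrent exactly on $[1-p_s,p_s]$. By Eq. (2), its correlation length is that of DP, and its escape probability is within a constant factor of the DP order parameter. The critical walk is recurrent but visits $t^{1-o(1)}$ sites, in contrast to the $t^{2/3}$ found for uniform arrows.

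*The type II background:* Tile the lattice with the cell
$$\begin{pmatrix}\rightarrow&\downarrow\\ \uparrow&\leftarrow\end{pmatrix},$$
with $o$ at the lower left of a cell. Reverse each of the two left-hand arrows of each cell independently with probability $p$. (The displayed formula in [6] also alters a third arrow of the doubly perturbed cell. We follow the supplement of [6], which describes that cell as the combination of the two single defects.)

The corresponding percolation process lives on columns. Column $n$ is a line of alternating *cells* $(n,m)$ and *gates* $(n,m+\frac12)$, $m\in\mathbb Z$.

(1) Each bond of a column is independently directed from its gate to its cell with probability $p$, and from its cell to its gate otherwise.

(2) The cell $(n,m)$ always has directed bonds to the two gates $(n+1,m\pm\frac12)$.

Put $\mathcal A_0=\{0\}$. Let $\mathcal A_{n+1}$ be the set of cells of column $n+1$ that can be reached from $\mathcal A_n$ by a bond of kind (2) followed by bonds of kind (1). The process *survives* if $\mathcal A_n$ is never empty.

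**Theorem 2.** On the type II background the walk is almost surely transient if $\mathcal A_n$ survives with positive probability, and almost surely recurrent otherwise. There is a threshold
$$0.35\le p_{\rm II}\le1-\sqrt{1-p_s}\le\tfrac12\tag{4}$$
with recurrence for all $p<p_{\rm II}$ and transience for all $p>p_{\rm II}$. At $p=p_{\rm II}$, almost surely $V(\{x<L\})=O(\log L)$.

Numerically the middle bound in Eq. (4) is $0.457$. The process is directed along the positive $x$-axis. Both facts agree with the simulations in [6].

*The nature of the transition:* In the ADP picture of [6], the number of visits needed to reach distance $L$ is about $mL$, with fluctuations of order $L^{1/3}$. The slope $m$ vanishes linearly at the transition. The chance of reaching distance $L$ with a bounded number of visits then decays on the length $m^{-3/2}$, which gives $\nu=3/2$. The following bound excludes this.

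**Proposition 2.** Let the arrows be independent, and let each direction at each site have probability either $0$ or at least $\kappa>0$. For every $\Lambda\ni o$ and every integer $k\ge1$,
$$\mathbb E\,V(\Lambda)\le\frac{8k}{\kappa}\left(1+\log_2\frac1{\mathbb P(V(\Lambda)\le4k)}\right).\tag{5}$$

If $\mathbb EV\approx mL$, then Eq. (5) makes the decay length at most a constant times $1/m$. Near both of our transitions $\kappa$ is bounded below, so this length cannot grow as $m^{-3/2}$. The logarithmic bounds at the critical points likewise exclude fluctuations of order $L^{1/3}$. A relation between the time constant and the correlation length, analogous to Eq. (3), is known for planar Bernoulli first-passage percolation [7].

*Conclusions and Outlook:* On both backgrounds the walker escapes exactly when a 1+1 dimensional directed percolation process survives. For type III, the correlation length and order parameter exponents are rigorously those of oriented site percolation, whose values remain known only numerically. For type II we have proved the mapping, the uniqueness of the threshold and the failure of ADP scaling. We have not proved that its exponents equal the standard DP ones, nor that the walk is recurrent at $p_{\rm II}$ itself. None of this affects the Tracy-Widom result of [6] for type I. A natural next problem is to locate the transition when all four directions occur independently, since clockwise live cycles then appear.

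---

# Supplementary Information

We first prove Propositions 1 and 2, and then treat the backgrounds of types III and II. We use one published fact about circuits [8, Lemmas 2.1 and 2.4]:

**(F)** In any circuit, completed or not, each directed edge is used at most once. In a completed circuit, the walker leaves every previously visited site exactly four times.

## I. Visits and live paths

Stop the walker at the time $T$ of its first visit to a site $y\ne o$. Let $N(x,z)$ count its steps from $x$ to $z$, and put $F(x,z)=N(x,z)-N(z,x)$. Then $F$ is an integer unit flow from $o$ to $y$.

The final arrows lead from every visited site to $y$, because last departure times increase along them. Let $\beta$ be the simple path that they trace from $o$. Primes will denote ranks and costs computed from the final arrows.

For distinct neighbours $w,z$ of $x$,
$$N(x,w)-N(x,z)=\mathbf 1\{r_x(w)<r_x(z)\}-\mathbf 1\{r'_x(w)<r'_x(z)\}.$$
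Indeed, both sides start at zero, rise by one at each exit to $w$, and fall by one at each exit to $z$.

Write $F(\gamma)$ for the sum of $F$ over the steps of $\gamma$. Sum the last identity along a path $\gamma$ ending at a site from which the walker has not departed, or around a cycle $\omega$. This gives
$$N(\gamma_0,\gamma_1)=d(\gamma)-d'(\gamma)+F(\gamma),\qquad F(\omega)=d'(\omega)-d(\omega).\tag{S1}$$

### A. The lower bound

The flow $F$ contains a simple path $\gamma$ from $o$ to $y$ with $F\ge1$ on every step. If it has $n$ steps, then $F(\gamma)\ge n$ and $d'(\gamma)\le n-1$. Hence $N(o,\gamma_1)\ge d(\gamma)+1$, and so
$$\#\{\text{visits to }o\text{ before }T\}\ge r_o(\gamma_1)+4d(\gamma).\tag{S2}$$
All sites of $\gamma$ have been visited by time $T$.

### B. The upper bound

Assume that there is no clockwise live cycle, and let $T$ be the exit time from $\Lambda$, assumed finite. We show that $F$ is the unit flow along $\beta$, which we also denote by $\beta$.

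Otherwise $F-\beta$ is a nonzero integer circulation, so some cycle $\omega$ has $F-\beta\ge1$ on every step. Consider consecutive steps $w\to x\to z$ of $\omega$.

- If $\beta$ steps from $x$ to $w$, then $F(w,x)\ge0$ and $r_x'(w)=4$.
- If not, then $F(w,x)\ge1$.

In both cases $F(w,x)\ge\mathbf 1\{r'_x(w)<r'_x(z)\}$. By Eq. (S1), $d(\omega)=0$ and all these inequalities are equalities.

Thus $\omega$ is live, and hence counterclockwise. At each $x$ on $\omega$, either the final arrow points to $w$, or $r_x'(w)<r_x'(z)$. In the latter case it points to $z$ or to the left of $\omega$. So no final arrow on $\omega$ points to the exterior of $\omega$.

Every edge of $\omega$ has been traversed, and only one edge at $y$ has been. Hence $\omega\subset\Lambda$. Since $y$ is joined to infinity outside $\Lambda$, it lies in the exterior of $\omega$. The final arrows then cannot lead from $\omega$ to $y$, a contradiction. Therefore $F=\beta$.

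Now let $\gamma$ be any path ending outside $\Lambda$. If a step $\gamma_i\to\gamma_{i+1}$ with $i\ge1$ has $F=1$, then the final arrow at $\gamma_i$ points to $\gamma_{i+1}$, so $i$ contributes to $d'(\gamma)$. Eq. (S1) gives
$$N(\gamma_0,\gamma_1)\le d(\gamma)+\mathbf 1\{\gamma_0\to\gamma_1\text{ is a step of }\beta\}.\tag{S3}$$

Take $\gamma_0=o$. If $\gamma_1=\beta_1$, then $V(\Lambda)=r_o(\gamma_1)+4(N(o,\gamma_1)-1)$, which is at most $r_o(\gamma_1)+4d(\gamma)$. If $\gamma_1\ne\beta_1$, then $N(o,\gamma_1)\le d(\gamma)$, which gives the same bound. For $\gamma=\beta$, Eq. (S1) gives $N(o,\beta_1)=d(\beta)+1$, that is,
$$V(\Lambda)=r_o(\beta_1)+4d(\beta).\tag{S4}$$

If the walker never leaves $\Lambda$, apply the bound to $\Lambda\cap B$ for boxes $B\uparrow\mathbb Z^2$. Since $V(\Lambda\cap B)\uparrow V(\Lambda)$, Eq. (1) follows.

Finally, the walk is transient exactly when $V(B)$ stays bounded. In that case Eq. (S2) and compactness give an infinite simple path of finite cost, whose tail is live. Conversely, joining $o$ to an unbounded live path gives an unbounded path of finite cost, and Eq. (1) then bounds $V(B)$. This proves Proposition 1. ∎

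## II. A bound for independent arrows

By the same exhaustion, it suffices to prove Proposition 2 for finite $\Lambda$. Let $T$ be the exit time, and let $t_j$ be the time at which $j$ circuits are completed, with $t_0=0$. Put $q=\mathbb P(V(\Lambda)\le4k)$, which we may assume is positive.

### A. A monotone event

This step is a least-action form of the monotone circuit map of [5]. Let $o\in S\subset\Lambda$. A *trap* for $S$ is a function $u:\mathbb Z^2\to\{0,\dots,4k\}$ with the following properties:

- $u=4k$ on $S$, and $u=0$ outside $\Lambda$.
- If every site $x$ emits $u(x)$ particles according to its initial arrow, then no site $x$ receives more than $u(x)$.

Let $E(S)$ be the event that $S$ has no trap, and put $h(S)=\mathbb P(E(S))$. The event increases with $S$. It does not depend on the arrows in $S$, since each site of $S$ sends $k$ particles along every edge.

Suppose that $t_j<T$, and let $S$ be the set visited by time $t_j$. We claim that
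$$T<t_{j+k}\iff E(S)\text{ occurs}.\tag{S5}$$

If $T>t_{j+k}$, then by (F) the numbers of departures in $[t_j,t_{j+k})$ form a trap.

Conversely, let $u$ be a trap. Run the walk from time $t_j$ until it is first about to leave some site $x$ for the $(u(x)+1)$-th time. By then it has entered $x$ at most $u(x)$ times, so $x$ must be the starting site $o$. This time is therefore $t_{j+k}$, and no site outside $\Lambda$ has been entered. This proves the claim.

### B. A doubling argument

Stage $i$ runs from $t_{ik}$ to $\min(t_{(i+1)k},T)$. Let $S_i$ be the set visited by its start. By Eq. (S5), $h(S_0)=q$. During stage $i$, consider the martingale
$$M_t=\mathbb P(E(S_i)\mid X_0,\dots,X_t).$$
The trajectory reveals only the arrows at sites already left. This has three consequences.

(1) $M$ starts at $h(S_i)$, and by Eq. (S5) it ends the stage at $0$ or $1$.

(2) $M_{t+1}\le M_t/\kappa$, because each step reveals at most one arrow.

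(3) $M_t\le h(\{X_0,\dots,X_t\})$ for $t<T$, by the monotonicity of $E$.

Call the stage *good* if $M$ reaches $\min(2h(S_i),1)$. When it first does so, it is at most $2h(S_i)/\kappa$, by (2). In a stage that is not good, $M$ ends at $0$. Optional stopping shows that each stage is good with conditional probability at least $\kappa/2$.

By (3), a good stage either ends with the exit from $\Lambda$ or has $h(S_{i+1})\ge2h(S_i)$. Since $h(S_i)$ never decreases and is at most $1$, there are at most $J=1+\lfloor\log_2(1/q)\rfloor$ good stages. The expected number of stages is thus at most $2J/\kappa$. Each stage contains at most $4k$ departures from $o$, which proves Eq. (5). ∎

The Chernoff bound also gives $\mathbb P(V(\Lambda)>4kn)\le e^{-\kappa n/16}$ for $n\ge4J/\kappa$. Take $k=1$ and any sequence of sets $\Lambda_L$. By Borel-Cantelli, almost surely for all large $L$,
$$V(\Lambda_L)\le\frac C\kappa\left(\log L+\log\frac1{\mathbb P(V(\Lambda_L)\le4)}\right).\tag{S6}$$

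## III. Type III backgrounds

We use three published facts about oriented site percolation.

(P1) $1/2<p_s\le3/4$, and $\theta_\infty(p)>0$ exactly when $p>p_s$ [9–11].

(P2) For $p<p_s$, $\theta_n$ decays exponentially [9,12].

(P3) For $p>p_s$, $\theta_n-\theta_\infty$ decays exponentially [9,13].

Let $g(z)$ be the probability of an upward path from $o$ to $z$ that is open except possibly at $z$. Over the $n+1$ accessible sites of level $n$, the sum of $g$ is submultiplicative in $n$ and its maximum is supermultiplicative. Fekete's lemma gives
$$\frac{e^{-n/\xi}}{n+1}\le\theta_n\le(n+1)e^{-n/\xi}.\tag{S7}$$
At $p_s$ the sum is at least $1$ for every $n$, since otherwise the process would die out at a slightly larger $p$. Hence $\theta_n(p_s)\ge1/(n+1)$.

### A. Rules for live paths

Draw the lattice with the level as height and $x+y$ as abscissa. An N step goes up and to the right, and a W step goes up and to the left. Distances $|\cdot|$ are $\ell^1$ distances in $\mathbb Z^2$.

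The order of exits is N, W, S, E at an open site, and S, E, N, W at a closed site. This gives three rules.

(1) Two consecutive upward steps are live exactly when the site between them is open.

(2) Two consecutive downward steps are live exactly when the site between them is closed.

(3) A change between up and down is live exactly when it is a left turn: W then S, or E then N.

A clockwise cycle turns from N to E at the left end of its top row in the original lattice. By rule (3) it is not live, so Proposition 1 applies.

Split a simple live path into maximal upward and downward *runs* $R_1,R_2,\dots$, of lengths $l_1,l_2,\dots$. Two runs cannot change sides without sharing a site. By rule (3), an upward run therefore lies to the right of each adjacent downward run.

**Lemma S1.** If $l_{i+1}\le l_i$, then $l_{i+1}>l_{i+2}>\cdots$, and all later runs lie between $R_i$ and $R_{i+1}$, at levels spanned by $R_{i+1}$. The same holds with the order of the runs reversed.

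*Proof.* By symmetry, suppose that $R_i$ goes up. Then $R_{i+1}$ ends to the left of $R_i$, at a level spanned by $R_i$. The run $R_{i+2}$ starts there and stays to the right of $R_{i+1}$. It cannot cross $R_i$, so it stays between the two runs and ends below their common peak. Now iterate. The argument uses only the relative position of adjacent runs, so it also applies backwards. ∎

In particular, let $R_j$ be a longest run of a finite path. The part of the path before $R_j$ lies within distance $l_{j-1}$ of the first site of $R_j$. The part after it lies within distance $l_{j+1}$ of the last site. The whole path thus stays within distance $3l_j$ of its start.

By rules (1) and (2), the probability that a given site starts an upward live path of length $n$ is at most $2\theta_n(p)$. The probability that it starts a downward one is at most
$$2\theta_n(1/2)\le Ce^{-cn},\tag{S8}$$
uniformly in $p\ge1/2$. The same bound holds for a downward live path ending at a given site.

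### B. The threshold and the correlation length

**Proof of Theorem 1(a).** By Lemma S1, an infinite simple live path either ends in an infinite run or has $l_1<l_2<\cdots$. In the second case there are arbitrarily long downward runs, each starting within its own length of the start of the path. By Eq. (S8) and Borel-Cantelli, this has probability zero. So does an infinite downward run.

Almost surely, then, every infinite simple live path ends in an infinite open upward path. Conversely, such a path is live. Part (a) follows from Proposition 1, (P1) and ergodicity. ∎

It also follows that the walker almost surely reaches every level $L\ge1$, at a first time $T_L$. Otherwise it would be transient, and Eq. (S2) with compactness would give an infinite simple live path staying below level $L$.

**Proof of Theorem 1(b).** An open upward path to level $L$ gives $V(L)\le4$, by Eq. (1).

Conversely, if $V(L)\le4$, then a simple live path from $o$ ends at its first visit to level $L$. Its last run $R_j$ goes up, from some site $z$. If $j=1$, then $z=o$. If $j\ge2$, then $l_j>l_{j-1}$, and Lemma S1 shows that $z$ has level at most $0$ and that $|z|\le l_{j-1}$.

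So an upward live path of length $L$ starts at $z$, and a downward one of length $|z|$ ends there. The first event is increasing in the set of open sites, and the second is decreasing. Harris's inequality and Eq. (S8) give
$$\mathbb P(V(L)\le4)\le\sum_z2\theta_L\,Ce^{-c|z|}\le C'\theta_L .$$
The case $L=\infty$ follows because $V(L)\uparrow V(\infty)$. ∎

### C. The recurrent phase and the critical point

**Proof of Theorem 1(c) and (d).** For $p\le p_s$ we may take $\kappa=1/4$. The upper bound in (c) and the logarithmic bound in (d) follow from Eqs. (2), (S6) and (S7), with $\xi=\infty$ at $p_s$.

In its first $t$ steps the walker stays below level $t+1$. By (F), it leaves each site at most $V(t+1)+4$ times during these steps. This gives the bound on the number of visited sites in (d).

It remains to prove the lower bound in (c). For $z\ne o$, let $f(z)$ be the probability of a simple live path from $o$ to $z$. Its longest run has some length $n\ge|z|/3$ and starts within distance $n$ of $o$. Eq. (S7) gives
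$$\sum_{z\neq o}f(z)\,e^{|z|/6\xi}\le\sum_{n\ge1}Cn^5e^{-n/2\xi}\le G,\qquad G=C'(2+\xi)^6 .$$

A simple path of cost $j$ splits into $j+1$ live pieces with disjoint interiors. If it reaches level $L$, the norms of their displacements sum to at least $L$. Reimer's inequality [14] bounds the probability that events occur on disjoint sets of sites by the product of their probabilities. Summing over the splitting points gives
$$\mathbb P(V(L)\le4K)\le K\,G^K e^{-L/6\xi}.$$
Take $K=\lfloor L/(12\,\xi\log G)\rfloor$ and apply Borel-Cantelli. ∎

### D. The transient phase

**Lemma S2.** Suppose that an upward path from $o$ to level $n$ is open except possibly at its last site. Then before $T_n$ the walker visits $o$ at most twice and never goes below level $0$. Moreover $X_{T_n}$ is the rightmost endpoint of such a path.

*Proof.* Let $\pi$ be any such path. Let $\Lambda$ be the strip of levels $0,\dots,n-1$, and let $\beta$ be the path of final arrows at the exit from $\Lambda$. By Eqs. (1) and (S4),
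$$r_o(\beta_1)+4d(\beta)=V(\Lambda)\le r_o(\pi_1)\le2,$$
so $\beta$ is live.

Let $x\in\Lambda$ lie on both paths, and let $x^+$ be its successor on $\pi$. Suppose that $\beta$ left $x$ by an exit of larger rank than $x^+$. Then $N(x,x^+)\ge1$. But Eq. (S3), applied to the remainder of $\pi$, gives $N(x,x^+)=0$.

So $\beta$ leaves every such $x$ upwards, and weakly to the right of $\pi$. It follows that $\beta$ starts with an upward run $R_1$ and never lies strictly to the left of $\pi$ in $\Lambda$.

A second run would lie strictly to the left of $R_1$, so it could not reach level $0$, where $R_1$ and $\pi$ meet. Then $l_2<l_1$, and Lemma S1 would keep $\beta$ inside $\Lambda$, which is impossible. Hence $\beta$ is a single upward run to level $n$. It is open except possibly at its last site, and lies weakly to the right of every $\pi$. ∎

**Proof of Theorem 1(e).** We adapt Kuczek's break points [15]. Put $Y_n=X_{T_n}$, and call $n$ a *break level* if an infinite open upward path starts at $Y_n$. The walk up to $T_n$ depends only on arrows below level $n$. After a break level $n$, Lemma S2 shows that the walker never returns below level $n$.

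Suppose that $n$ is a break level and $m<n$. By Lemma S2, $m$ is a break level exactly when an open upward path joins $Y_m$ to $Y_n$. This condition involves only levels below $n$.

The event that the $j$-th break level equals $n$ is therefore the intersection of an event depending on levels below $n$ with the event that $Y_n$ percolates. Consequently the pieces of the walk between successive break levels are independent and identically distributed. Their law is that of the walk up to the first positive break level $K$, under the measure $\hat{\mathbb P}$ conditioned on $o$ percolating.

The variable $K$ has an exponential tail. To see this, explore the open cluster of $Y_1$. If it first fails to reach level $n_1$, explore that of $Y_{n_1}$, and so on. These trials use disjoint levels, and each succeeds with probability $\theta_\infty>0$. By (P3), the number of levels used by a failed trial has an exponential tail. The bound on $K$ holds under $\mathbb P$, and hence under $\hat{\mathbb P}$.

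Under $\hat{\mathbb P}$ the origin is visited at most twice, so by (F) each site is left at most four times. By Eq. (S2), every site visited by time $T_K$ is joined to $o$ by a simple live path within levels $0,\dots,K$. By Lemma S1 it lies within distance $3K$ of $o$. Thus $T_K\le CK^2$.

The duration and diameter of a piece therefore have all moments. The law of large numbers and the central limit theorem for renewal-reward processes give (e), with
$$v=\hat{\mathbb E}Y_K/\hat{\mathbb E}T_K .$$
This vector is nonzero because $Y_K$ has level $K\ge1$. Under $\hat{\mathbb P}$, Lemma S2 identifies $Y_n$ with the right edge of the cluster of $o$, which gives the direction of $v$. ∎

## IV. Type II backgrounds

### A. Mapping to the column process

Identify the cell $(n,m)$ with the lattice face whose lower left corner is $(2n,2m)$. Identify the gate $(n,m+\frac12)$ with the face whose lower left corner is $(2n-1,2m+1)$. Every lattice edge borders exactly one cell or gate. Every site is a corner of one cell and one gate.

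At each site, the two edges of one of these faces have ranks 1 and 2, and those of the other have ranks 3 and 4. Draw a bond from the second face to the first. The possibilities are as follows.

| Corner of the cell | Arrow | Order of exits | Bond |
|---|---|---|---|
| upper right | ↓ | E, N, W, S | cell to gate |
| lower right | ← | S, E, N, W | cell to gate |
| upper left | → | N, W, S, E | cell to gate |
| upper left, reversed | ← | S, E, N, W | gate to cell |
| lower left | ↑ | W, S, E, N | cell to gate |
| lower left, reversed | ↓ | E, N, W, S | gate to cell |

This is the directed graph defined before Theorem 2.

A passage from an edge of one face to an edge of the other is live exactly when it follows the bond. A passage between two edges of the same face is live exactly when it goes counterclockwise around that face. The faces used by a live path therefore follow a directed path of the graph. Conversely, every directed path of the graph is followed by a live path, which goes counterclockwise around each face until it reaches the required corner.

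The graph has no directed cycle, since no bond decreases $n$ and each column is a line. So every live cycle is the counterclockwise boundary of a single face, and Proposition 1 applies.

Almost surely no infinite directed path stays in one column. An infinite directed path thus exists exactly when the process started from some cell survives. By ergodicity, this proves the first assertion of Theorem 2.

### B. Uniqueness of the threshold

Reversing a bond can destroy connections, so monotonicity in $p$ is not automatic. We treat $p\le1/2$ and $p>1/2$ separately.

**Monotonicity for $p\le1/2$.** The two column bonds of a cell give it one of four states. With probability $(1-p)^2$ both point outwards. Such a cell cannot be entered, so changing its state destroys no path of the process.

The other three states have probabilities $p(1-p)$, $p(1-p)$ and $p^2$, all increasing on $[0,1/2]$. For $p<p'\le1/2$ we can therefore couple the graphs so that every cell that can be entered at $p$ has the same state at $p'$. The survival probability is nondecreasing on $[0,1/2]$.

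**Survival for $2p-p^2>p_s$.** We compare with oriented site percolation of density $s=2p-p^2$, using test functions of the form introduced by Holley and Liggett [16]. In that process a finite set $A\subset\mathbb Z$ is replaced by the open sites of $\Gamma=A\cup(A+1)$.

Let $H_n(A)$ be its probability of surviving $n$ steps. Then $H_n(A)=\mathbb P(\eta\cap A\ne\emptyset)$, where $\eta$ is the translation-invariant random set of starting sites that survive $n$ steps. Since $1-s=(1-p)^2$,
$$1-H_{n+1}(A)=\mathbb E\,(1-p)^{2|\eta\cap\Gamma|}.$$

Now let $A'$ be the result of one step of the column process from $A$, taken independent of $\eta$. The gates $m-\frac12$ with $m\in\Gamma$ are reached. Each has bonds to the cells $m$ and $m-1$, independently with probability $p$. Hence
$$1-\mathbb EH_n(A')\le\mathbb E\,(1-p)^{|\eta\cap\Gamma|+|\eta\cap(\Gamma-1)|}\le\mathbb E\,(1-p)^{2|\eta\cap\Gamma|}.$$
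The last step uses the Cauchy-Schwarz inequality and the translation invariance of $\eta$.

Thus $\mathbb EH_n(A')\ge H_{n+1}(A)$. By induction, the column process started from $A$ survives $n$ steps with probability at least $H_n(A)$. It therefore survives with positive probability whenever $p>1-\sqrt{1-p_s}$.

Since $p_s\le3/4$, this range contains every $p>1/2$. Together with monotonicity on $[0,1/2]$, it gives a single threshold $p_{\rm II}$ and the upper bounds in Eq. (4).

**Extinction at $p=0.35$.** We use the standard edge argument [9]. Suppose that $\max\mathcal A_n=M$. Making all gates up to $M+\frac12$ available can only enlarge $\mathcal A_{n+1}$. The highest cell reached is then $M+\Delta$, where for $j\ge1$
$$\mathbb P(\Delta\ge j)=p\,[p(1-p)]^{j-1},\qquad\mathbb P(\Delta\le-j)=(1-p)^{2j+1}.$$
The variables $\Delta$ of successive columns are independent, and
$$\mathbb E\Delta=\frac p{1-p+p^2}-\frac{(1-p)^3}{p(2-p)} .$$

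At $p=0.35$ the first term is below $0.46$ and the second is above $0.47$. On survival we would have $\max\mathcal A_n\to-\infty$ and, by reflection symmetry, $\min\mathcal A_n\to+\infty$. This is impossible, so $p_{\rm II}\ge0.35$.

### C. The critical point

Let $Z_n=|\mathcal A_n|$. The process started from a set is the union of the processes started from its elements, so $\mathbb EZ_n$ is submultiplicative.

Each end of $\mathcal A_n$ advances by at least $j$ in one step with conditional probability at most $4^{1-j}$. Hence $\mathbb EZ_n^2\le Cn^2$, uniformly in $p$. The same estimate shows that $\mathbb EZ_n$ is a uniform limit of its restrictions to finite windows, which are polynomials in $p$. So it is continuous in $p$.

If $\mathbb EZ_n<1$ at $p_{\rm II}$ for some $n$, the process would die out at a slightly larger $p$. Therefore $\mathbb EZ_n\ge1$ at $p_{\rm II}$, and the Cauchy-Schwarz inequality gives $\mathbb P(Z_n>0)\ge c/n^2$.

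When $Z_n>0$, a live path joins $o$ to the line $x=2n$. By Eq. (1),
$$\mathbb P\big(V(\{x<L\})\le4\big)\ge c/L^2 .$$
Eq. (S6), with $\kappa=0.35$, now gives $V(\{x<L\})=O(\log L)$ almost surely. This completes the proof of Theorem 2. ∎
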